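\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\tr}{\operatorname{tr}}

\newenvironment{proof}{\par\noindent{ Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{All finite involutive solutions of the Yang--Baxter equation
arise from asymmetric products}
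\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, set-theoretic solution,
simple solution, brace, asymmetric product, nilpotent ring

\begin{abstract}
It is proved that every finite left brace embeds in an iterated
asymmetric product of finite commutative nilpotent rings. Consequently,
the finite involutive non-degenerate set-theoretic solutions of the
Yang--Baxter equation, including the irretractable and the simple ones,
are exactly the subsolutions of the solutions given by one explicit
recursive formula. If the permutation group is a $2$-group, then abelian
groups and symmetric bilinear forms suffice. For every odd prime $p$,
simple solutions whose permutation group is a $p$-group are constructed
for which they do not suffice. It is also shown that the number of steps
that are not semidirect products cannot be bounded.
\end{abstract}

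\section{Introduction}

Involutive non-degenerate set-theoretic solutions of the Yang--Baxter
equation (YBE) have been studied systematically since \cite{ESS,GIVdB},
and the central problem is to construct all the finite ones. Left braces,
due to Rump \cite{R07}, turn this into an algebraic problem: every finite
solution sits inside a finite left brace \cite{CGIS}, and the solutions
whose permutation group is a given left brace are described in
\cite{BCJ}. What has been missing is a way to reach an arbitrary finite
left brace from well understood pieces. Retraction only reaches the
multipermutation solutions. Extension theory stops at the simple objects,
and there are many simple left braces \cite{BCJO1,BCJO} and many simple
solutions \cite{CO21,CO22,CO24,COpn}. The latter have been characterized
through their permutation groups \cite{Cast,CJKV}, and classified in
cardinality $p^2$ \cite{DPT}. Every finite left brace is an iterated
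matched product of its Sylow subgroups \cite{BCJO1}, but the factors act
on each other subject to nonlinear conditions, and nothing is gained in
prime power order.

Our motivation is the repeated appearance of one construction, the
asymmetric product of left braces. It was introduced by Catino, Colazzo
and Stefanelli \cite{CCS}, who generalized an example of Heged\H{u}s
\cite{Heg}. In \cite{BCJO} the finite simple left braces known at that
time were recognized as asymmetric products. Ced\'o and Okni\'nski asked
in \cite[Question 7.4]{CO21} whether a certain family of indecomposable
irretractable solutions, depending on a parameter $t$, can be obtained
from asymmetric products. They showed that this is so if $t=1$
\cite{CO22} and if $t-1$ is invertible \cite[Section 4]{CO24}. The simple
solutions of non-square cardinality in \cite[Theorem 5.3]{CO24} arise in
the same way. In each case a given solution is identified with a
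subsolution of the solution associated to an asymmetric product.

The aim of this paper is to prove such a statement for all finite
solutions. Let $S$ be a left brace whose multiplicative group acts, via
$\alpha$, on a commutative nilpotent ring $R$. Let $q$ be an equivariant
homomorphism from the adjoint group of $R$ to $(S,+)$. Then
$$\lambda_{\langle u,w\rangle}\langle v,z\rangle=
\big\langle (1+u)\,\alpha_{w+q(u)}(v),\ \lambda_{w+q(u)}(z)\big\rangle$$
is the lambda map of a left brace with additive group $R\times S$, which
is an asymmetric product of $R$ by $S$. No further condition is imposed
on the data. The left braces obtained from $\{0\}$ by repeating this step
with finite rings will be called towers. If $q=0$ at every step, then
only multipermutation solutions appear. Our main result says that, once
$q$ is allowed, nothing is left out: {\em every finite left brace is a
subbrace of a tower, and every finite solution is a subsolution of the
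solution associated to a tower.} This is an analogue of the
Kaloujnine--Krasner embedding of a finite solvable group in an iterated
wreath product of abelian groups \cite{KK}, and it holds although finite
left braces need not be solvable. Like that theorem, it is an embedding
theorem and not a classification up to isomorphism.

In Section \ref{towers} we show that an equivariant polynomial map of
degree at most $p$ on an abelian $p$-group becomes additive after one
step of the above type.

In Section \ref{embedding} we connect any finite left brace to an
iterated wreath product by a chain of such maps. This gives the main
result (Theorems \ref{main} and \ref{mainsol}), with at most $4\ell$
steps for a left brace whose order is a product of $\ell$ primes. For the
prime $2$ the maps are quadratic, and the rings can be replaced by
trivial braces with symmetric bilinear forms, which are the ingredients
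used in \cite{CO24}.

In Section \ref{examples} we prove that the prime $2$ is exceptional. For
every odd prime $p$ there are simple solutions, with a $p$-group as
permutation group, that cannot be obtained from trivial braces and
bilinear forms. We also show that the number of steps with $q\neq0$
cannot be bounded (Theorem \ref{sharp}).

\section{Preliminaries}\label{prelim}

Consider a non-empty set $X$ and a map $r\colon X^2\to X^2$, written
$r(x,y)=(\sigma_x(y),\gamma_y(x))$.

\medskip
\noindent{\bf Convention.} We call $(X,r)$ a solution if $r^2=\id$, all
$\sigma_x$ and $\gamma_y$ are bijective, and
$(r\times\id)(\id\times r)(r\times\id)=
(\id\times r)(r\times\id)(\id\times r)$.
\medskip

A solution is determined by the maps $\sigma_x$, and a map $f$ between
solutions is a homomorphism if $f(\sigma_x(y))=\sigma_{f(x)}(f(y))$ for
all $x,y$. An injective homomorphism is an embedding, and its image is a
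subsolution. A solution is irretractable if $x\mapsto\sigma_x$ is
injective; if moreover $|X|>1$, then it is not a multipermutation
solution in the sense of \cite{ESS}. It is simple if $|X|>1$ and every
non-injective epimorphism defined on it has a one-point image.

A left brace is an abelian group $(B,+)$ with a second group structure
$\circ$ such that all the maps $\lambda_a(b)=a\circ b-a$ are additive.
Then $\lambda$ is an action of $(B,\circ)$ on $(B,+)$, and
$\sigma_a=\lambda_a$ defines the associated solution $(B,r_B)$. The brace
is trivial if $\circ$ and $+$ agree. A $\lambda$-invariant additive
subgroup, for instance a Hall subgroup of $(B,+)$, is also a subgroup of
$(B,\circ)$. The kernel of $\lambda$ is the socle $\soc(B)$. The two
operations agree on it, and $a\circ u\circ a^{-1}=\lambda_a(u)$ for
$a\in B$ and $u\in\soc(B)$. The multiplicative group of a finite left
brace is solvable \cite{ESS}. A nilpotent ring $R$ is a left brace with
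$u\circ v=u+v+uv$, and we identify $(R,\circ)$ with $1+R$ when
convenient. See \cite{CJO,R07} for this material.

The structure group $G(X,r)$ of a solution is a left brace with additive
group free abelian on $X$, in which $\lambda_x(y)=\sigma_x(y)$ for
$x,y\in X$. Every homomorphism of solutions $(X,r)\to(B,r_B)$ extends to
a homomorphism of left braces $G(X,r)\to B$. The permutation group
$\mathcal{G}(X,r)\leq\Sym_X$, generated by the $\sigma_x$, is identified
with $G(X,r)/\soc(G(X,r))$. An epimorphism of solutions induces a
homomorphism of their permutation groups. For a finite solution we use
the following facts.
\begin{enumerate}[(F1)]
\item The multiplicative group of $G(X,r)$ is torsion-free \cite{GIVdB}.
\item This group is poly-$\Z$ if and only if $(X,r)$ is a
multipermutation solution \cite[Theorem 2.1]{BCV}.
\item If $n>1$ is a multiple of $|\mathcal{G}(X,r)|$, then $nG(X,r)$ is
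an ideal contained in the socle, and $(X,r)$ embeds in the solution
associated to the left brace $G(X,r)/nG(X,r)$ of order $n^{|X|}$ (see
\cite{CGIS}).
\end{enumerate}

Let $T,S$ be left braces, $\alpha\colon(S,\circ)\to\Aut(T,+,\circ)$ a
homomorphism, and $b$ a normalized symmetric $2$-cocycle on $(T,+)$ with
values in $(S,+)$. On $T\times S$ put
\begin{align*}
(u,s)+(v,s')&=(u+v,\ s+s'+b(u,v)),\\
(u,s)\circ(v,s')&=(u\circ\alpha_s(v),\ s\circ s').
\end{align*}
If this is a left brace, it is called the asymmetric product
$T\rtimes_\circ S$ \cite[Theorem 3]{CCS}. Its lambda map is
\begin{equation}\label{lambdaasym}
\lambda_{(u,s)}(v,s')=\big(\lambda_u\alpha_s(v),\
\lambda_s(s')-b(\lambda_u\alpha_s(v),u)\big).
\end{equation}
The case $b=0$ is the semidirect product $T\rtimes S$. If $T$ is trivial
and $b$ is a symmetric bilinear (that is, bi-additive) form, the only
condition needed is $b(\alpha_s(u),\alpha_s(v))=\lambda_s(b(u,v))$; see
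\cite[Section 3]{BCJO}.

Finally, we recall polynomial maps \cite{Passi}. Let $A,C$ be abelian
groups. Write $[a]$ for the element of the group ring $\Z[A]$
corresponding to $a\in A$, and $I$ for the augmentation ideal. A map
$f\colon A\to C$ has degree at most $d$ if its linear extension to
$\Z[A]$ vanishes on $I^{d+1}$, that is, if all its $(d+1)$-fold
differences are zero. If $f(0)=0$, this means that $[a]-1\mapsto f(a)$
defines a homomorphism $I/I^{d+1}\to C$. Maps of degree at most $1$ are
called affine. Composing with an affine map, on either side, does not
raise the degree. The Sylow $p$-subgroup of a finite abelian group $A$ is
denoted by $A_p$.

\section{Towers of commutative nilpotent rings}\label{towers}

We begin with the step described in the introduction.

\begin{lemma}\label{step}
Let $S$ be a left brace, $R$ a commutative nilpotent ring, and $\alpha$
an action of $(S,\circ)$ on $R$ by ring automorphisms. Let
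$q\colon(R,\circ)\to(S,+)$ be a homomorphism such that
$q\alpha_s=\lambda_sq$ for all $s\in S$. Then $\alpha$ and
$$b(u,v)=q(u+v)-q(u)-q(v)$$
define an asymmetric product, which we denote by $R\rtimes_qS$. With the
notation $\langle u,w\rangle=(u,w+q(u))$, we have
$\langle u,w\rangle+\langle v,z\rangle=\langle u+v,w+z\rangle$ and
\begin{equation}\label{lambdaq}
\lambda_{\langle u,w\rangle}\langle v,z\rangle=
\langle(1+u)\alpha_s(v),\lambda_s(z)\rangle,
\qquad\mbox{where }s=w+q(u).
\end{equation}
\end{lemma}

\begin{proof}
The map $b$ is a normalized symmetric coboundary, and the formula for the
sum is immediate. Since
$$s\circ(z+q(v))=w+q(u)+\lambda_s(z)+q(\alpha_s(v))
=w+\lambda_s(z)+q(u\circ\alpha_s(v)),$$
we get
$$\langle u,w\rangle\circ\langle v,z\rangle
=\langle u\circ\alpha_s(v),w+\lambda_s(z)\rangle
=\langle u,w\rangle+\langle(1+u)\alpha_s(v),\lambda_s(z)\rangle.$$
The last summand is additive in $\langle v,z\rangle$, as required.
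\end{proof}

\begin{definition}
A tower of length $n$ is a left brace $S_n$ obtained from $S_0=\{0\}$ by
steps $S_i=R_i\rtimes_{q_i}S_{i-1}$, where $R_1,\dots,R_n$ are finite
commutative nilpotent rings. The $i$-th step is proper if $q_i\neq0$.
\end{definition}

The induction that embeds a left brace in a tower passes through objects
that are not left braces. Let $G$ be a group. An {\em affine $G$-space}
is an abelian group $A$ with an action $\star$ of $G$ by affine maps.
Thus
$$g\star a=\pi(g)+ga,$$
where $A$ is a $G$-module and $\pi(g)=g\star0$ is a cocycle:
$\pi(gh)=\pi(g)+g\pi(h)$. A {\em $G$-map} is any map that commutes with
the actions $\star$. If $A$ is finite, it is the direct product of the
affine $G$-spaces $A_p$, whose cocycles are the components of $\pi$. An
invariant coset of a subgroup of a $G$-module becomes an affine $G$-space
once an origin is chosen, and this choice does not affect degrees of
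maps.

If $S$ is a left brace and $\varphi\colon G\to(S,\circ)$ is a
homomorphism, then $S_\varphi$ denotes the affine $G$-space $(S,+)$ with
$g\star s=\varphi(g)\circ s$.

\begin{definition}
An affine $G$-space $A$ is realized in a left brace $S$ if there are an
injective homomorphism $\varphi\colon G\to(S,\circ)$ and an injective
additive $G$-map $\iota\colon A\to S_\varphi$.
\end{definition}

In this situation $\varphi=\iota\pi$ and
$\iota(ga)=\lambda_{\varphi(g)}(\iota(a))$.

For an abelian group $A$ and $d\geq1$, let
$$N_d(A)=A\oplus\SP^2(A)\oplus\dots\oplus\SP^d(A)$$
be the positive part of the symmetric algebra of $A$ over $\Z$, modulo
the terms of degree greater than $d$. If $R$ is a commutative ring with
$R^{d+1}=0$, every additive map $A\to R$ extends uniquely to a ring
homomorphism $N_d(A)\to R$. An affine action on $A$ gives an action on
$N_d(A)$ by fractional linear substitutions.

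\begin{lemma}\label{action}
Let $A$ be an affine $G$-space. There is an action $\beta$ of $G$ on
$N_d(A)$ by ring automorphisms such that
$\beta_g(a)=(1+\pi(g))^{-1}(ga)$ for $a\in A$. It satisfies
\begin{equation}\label{key}
\pi(g)\circ\beta_g(a)=g\star a\qquad(g\in G,\ a\in A).
\end{equation}
In particular, $\pi$ is also a cocycle with values in the $G$-module
$(N_d(A),\circ)$.
\end{lemma}

\begin{proof}
The formula is additive in $a$, so it defines a ring endomorphism
$\beta_g$, and $\beta_1=\id$. We have
$(1+\pi(g))(1+\beta_g(a))=1+g\star a$, which is (\ref{key}). For
$a=\pi(h)$ this reads $\pi(g)\circ\beta_g(\pi(h))=\pi(gh)$. Therefore
$$\beta_g\beta_h(a)=\big(1+\beta_g(\pi(h))\big)^{-1}(1+\pi(g))^{-1}(gha)
=\beta_{gh}(a)$$
for $a\in A$, and so $\beta_g\beta_h=\beta_{gh}$.
\end{proof}

\begin{lemma}\label{universal}
Let $p$ be a prime and $A$ a finite abelian $p$-group. Then $A$ generates
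the group $(N_p(A),\circ)$. Every map $f\colon A\to C$ of degree at most
$p$ with $f(0)=0$ extends to a homomorphism $(N_p(A),\circ)\to C$.
\end{lemma}

\begin{proof}
Put $N=N_p(A)$, and let $\kappa\colon I\to1+N$ be the homomorphism given
by $\kappa([a]-1)=1+a$. It is enough to prove that $\kappa$ induces an
isomorphism $I/I^{p+1}\to1+N$.

For $J\subseteq\{1,\dots,n\}$ write $x_J=\sum_{i\in J}x_i$. In
$\Z[[x_1,\dots,x_n]]$, modulo terms of degree greater than $n$,
\begin{equation}\label{product}
\prod_J(1+x_J)^{(-1)^{n-|J|}}\equiv1+(-1)^{n-1}(n-1)!\,x_1\cdots x_n.
\end{equation}
This follows by taking logarithms over $\mathbb{Q}$, because
$\sum_J(-1)^{n-|J|}x_J^k$ is $0$ for $1\leq k<n$ and is
$n!\,x_1\cdots x_n$ for $k=n$.

The group $I^n$ is spanned by the products $([a_1]-1)\cdots([a_n]-1)$,
and $\kappa$ sends such a product to the left side of (\ref{product})
evaluated at $x_i=a_i$. Hence $\kappa(I^n)\subseteq1+N^n$, and in
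particular $\kappa$ is trivial on $I^{p+1}$. For $n\leq p$ consider
$$\SP^n(A)\longrightarrow I^n/I^{n+1}\longrightarrow
(1+N^n)/(1+N^{n+1})\cong\SP^n(A).$$
The first map sends $a_1\cdots a_n$ to the class of $\prod_i([a_i]-1)$.
It is surjective, and it is well defined because $a\mapsto[a]-1$ is
additive modulo $I^2$. The second map is induced by $\kappa$. By
(\ref{product}) the composition is multiplication by $\pm(n-1)!$, which
is bijective on the $p$-group $\SP^n(A)$. So both maps are bijective for
all $n\leq p$, and the assertion follows.
\end{proof}

Call a map $f\colon A\to C$ of finite abelian groups {\em admissible} if
it is the direct product, over all primes $p$, of maps $A_p\to C_p$ of
degree at most $p$. This property is preserved by composition with affine
maps.

\begin{proposition}\label{lift}
Let $S$ be a finite left brace, $\varphi\colon G\to(S,\circ)$ an
injective homomorphism, $A$ a finite affine $G$-space and
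$f\colon A\to S_\varphi$ a $G$-map.
\begin{enumerate}[(i)]
\item If $f$ is admissible, then $A$ is realized in some $R\rtimes_qS$,
where $R$ is finite and $|R|$ has the same prime divisors as $|A|$.
\item If $f$ has degree at most $2$, then $A$ is realized in an
asymmetric product $T\rtimes_\circ S$ defined by a bilinear form, where
$T$ is the trivial brace on a finite direct power of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=f(0)$. Replacing $f$ by $a\mapsto s^{-1}\circ f(a)$ and $\varphi$
by $g\mapsto s^{-1}\circ\varphi(g)\circ s$, we may assume that $f(0)=0$.
Identify $G$ with $\varphi(G)$. Then
\begin{equation}\label{equiv}
f(g\star a)=g+\lambda_g(f(a)),\qquad f(\pi(g))=g.
\end{equation}
Below, $c$ runs over a left transversal of $G$ in $(S,\circ)$ containing
the identity element, and $\Z[S]$ is the group ring of $(S,\circ)$.

(i) Let $N=\bigoplus_pN_p(A_p)$, with the action $\beta$ of Lemma
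\ref{action} on each summand. Then $A$ is an additive subgroup of $N$ and
(\ref{key}) holds. By Lemma \ref{universal}, $A$ generates $(N,\circ)$
and $f$ extends to a homomorphism $q_0\colon(N,\circ)\to(S,+)$. By
(\ref{key}) and (\ref{equiv}),
$$q_0(\beta_g(a))=f(g\star a)-f(\pi(g))=\lambda_g(q_0(a))$$
for $a\in A$. Hence $q_0\beta_g=\lambda_gq_0$ on $N$. Let
$$R=\Z[S]\otimes_{\Z[G]}N=\bigoplus_c c\otimes N,$$
regarded as a direct product of copies of the ring $N$. The natural
action $\alpha$ of $(S,\circ)$ on $R$ is by ring automorphisms. Put
$$q\Big(\sum_cc\otimes u_c\Big)=\sum_c\lambda_c(q_0(u_c)).$$
This is a homomorphism $(R,\circ)\to(S,+)$. It does not depend on the
transversal, because $q_0$ is $G$-equivariant, and therefore
$q\alpha_s=\lambda_sq$ for all $s\in S$. So $R\rtimes_qS$ is defined. We
identify $N$ with the summand of $R$ indexed by the identity element.

(ii) The map $b_0(a,a')=f(a+a')-f(a)-f(a')$ is symmetric and bilinear,
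and it equals $f(x+a+a')-f(x+a)-f(x+a')+f(x)$ for every $x\in A$.
Computing $b_0(ga,ga')$ with $x=\pi(g)$ and using (\ref{equiv}), we get
$b_0(ga,ga')=\lambda_g(b_0(a,a'))$. Let $T=\Z[S]\otimes_{\Z[G]}A$, with
its natural action $\alpha$. Define $b$ by
$b(c\otimes a,c\otimes a')=\lambda_c(b_0(a,a'))$, distinct summands being
orthogonal. As before, $b$ is $S$-equivariant, so $T\rtimes_\circ S$ is
defined. We identify $A$ with the summand indexed by the identity
element.

In both cases, for $a,a'\in A$ and $g\in G$ we have
$$b(a,a')=f(a+a')-f(a)-f(a'),\qquad \pi(g)\circ\alpha_g(a)=g\star a.$$
Put $\iota(a)=(a,f(a))$ and $\varphi'(g)=\iota(\pi(g))=(\pi(g),g)$. Both
maps are injective. The first equality says that $\iota$ is additive. The
second gives
$$\varphi'(g)\circ\iota(a)=(g\star a,\ g\circ f(a))=\iota(g\star a).$$
Taking $a=\pi(h)$ we see that $\varphi'$ is a homomorphism. Thus
$\varphi'$ and $\iota$ realize $A$.
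\end{proof}

\section{The embedding theorem}\label{embedding}

In this section $G$ is a finite group and all affine $G$-spaces are
finite. Let $p$ be a prime. An affine $G$-space is called {\em $p$-free}
if no element of order $p$ of $G$ fixes a point of it. We shall connect
any $p$-free space of $p$-power order to any space annihilated by $p$,
using only $G$-maps of degree at most $p$. First we lower the exponent.

\begin{lemma}\label{exponent}
Let $A$ be a $p$-free affine $G$-space with $p^kA=0$, where $k\geq1$.
There are affine $G$-spaces $V_i$ with $p^iV_i=0$ and $G$-maps
$$A\longrightarrow V_k\longrightarrow V_{k-1}\longrightarrow\dots
\longrightarrow V_1$$
such that the first map is affine, the others have degree at most $p$,
and $V_1$ is $p$-free.
\end{lemma}

\begin{proof}
Let $z\in G$ have order $p$, and let $Z=\langle z\rangle$. Let $D_i$ be
the affine $Z$-space $\Z/(p^i)$ with $z\star x=x+p^{i-1}$. Since $z$ has
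no fixed point, $\pi(z)\notin(z-1)A$. So there is a homomorphism
$\chi\colon A\to\Z/(p^k)$ that vanishes on $(z-1)A$ but not on $\pi(z)$.
Then $\chi(z\star a)=\chi(a)+\chi(\pi(z))$, and hence $\chi(\pi(z))$ has
order $p$. After multiplication by a unit, $\chi$ is a $Z$-map
$A\to D_k$.

The polynomial $\delta(x)=(x-x^p)/p$ takes integer values on $\Z$. For
$i\geq2$ we have $(x+p^{i-1})^p\equiv x^p\pmod{p^i}$, and so
$$\delta(x+p^{i-1})\equiv\delta(x)+p^{i-2}\pmod{p^{i-1}}.$$
Therefore $\delta$ induces a well-defined $Z$-map $D_i\to D_{i-1}$ of
degree at most $p$.

Let $V_{z,i}$ be the set of maps $F\colon G\to D_i$ such that
$F(zg)=F(g)+p^{i-1}$ for all $g\in G$. It is a coset of a subgroup of the
group of all maps $G\to D_i$, and it is invariant under the action
$(hF)(g)=F(gh)$. So it is an affine $G$-space. Sending $a$ to the map
$g\mapsto\chi(g\star a)$ gives an affine $G$-map $A\to V_{z,k}$.
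Composition with $\delta$ gives $G$-maps $V_{z,i}\to V_{z,i-1}$ of degree
at most $p$. Moreover $z$ fixes no $F\in V_{z,1}$, because
$(zF)(1)=F(1)+1$. It remains to take $V_i=\prod_zV_{z,i}$, where $z$ runs
over all elements of order $p$.
\end{proof}

In the next two lemmas, $V$ is a $p$-free affine $G$-space with $pV=0$,
and $P$ is a Sylow $p$-subgroup of $G$, of order $p^e$. Polynomials on
$V$ are elements of the symmetric algebra of the dual space $V^*$ over
$\F_p$, and identities between them are formal identities. The first
lemma is an effective form of the surjectivity of the trace in a Galois
extension of commutative rings \cite{CHR}.

\begin{lemma}\label{trace}
There is a polynomial $h$ on $V$ of degree at most $p^{2e+1}$ such that
$\sum_{g\in G}h(g\star v)=1$.
\end{lemma}

\begin{proof}
Let $1\neq g\in P$. Some power of $g$ has order $p$, so $g$ has no fixed
point. Hence there is a linear form $y_g$ that vanishes on $(g-1)V$ and
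has $y_g(\pi(g))=1$. It satisfies $y_g(g\star v)-y_g(v)=1$. Write
$$D(u,v)=\prod_{1\neq g\in P}\big(1-y_g(u)+y_g(v)\big)
=\sum_ia_i(u)b_i(v),$$
with $a_i,b_i$ of degree less than $p^e$. Then $D(v,v)=1$, and
$D(g\star v,v)=0$ for $1\neq g\in P$. With
$\tr(a)(v)=\sum_{g\in P}a(g\star v)$, this gives $\sum_i\tr(a_i)b_i=1$.

Take indeterminates $t_i$ and expand
$$\prod_{g\in P}\Big(\sum_it_i\,b_i(g\star v)\Big)
=\sum_\mu\mu\,c_\mu(v),$$
where $\mu$ runs over the monomials of degree $p^e$ in the $t_i$. Each
$c_\mu$ is $P$-invariant and has degree less than $p^{2e}$. Substitute
the $P$-invariant polynomial $\tr(a_i)$ for $t_i$. Every factor on the
left becomes $1$. Every term on the right becomes the trace of the
polynomial obtained from that term by replacing one factor $\tr(a_i)$ by
$a_i$. So $1=\tr(h_0)$ for some $h_0$ of degree less than $2p^{2e}$, and
we take $h=[G:P]^{-1}h_0$.
\end{proof}

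Now $h$ is made linear by a sequence of Veronese maps.

\begin{lemma}\label{veronese}
Let $W$ be any affine $G$-space with $pW=0$. There is a chain of $2e+1$
$G$-maps of degree at most $p$, between affine $G$-spaces annihilated by
$p$, that starts at $V$ and ends at $W$.
\end{lemma}

\begin{proof}
Let $E_0=V\oplus\F_p$, with the linear action $g(v,t)=(gv+t\pi(g),t)$ and
the invariant linear form $\varepsilon_0(v,t)=t$. Let $E_{i+1}$ be the
$G$-submodule of $E_i^{\otimes p}$ formed by the tensors fixed by the
cyclic shift of the factors, and let $\varepsilon_{i+1}$ be the
restriction of $\varepsilon_i^{\otimes p}$. The sets
$U_i=\varepsilon_i^{-1}(1)$ are affine $G$-spaces, $U_0$ is identified
with $V$, and $x\mapsto x^{\otimes p}$ is a $G$-map $U_i\to U_{i+1}$ of
degree at most $p$. Put $n=2e+1$ and $d=p^n$. It suffices to find an
affine $G$-map $U_n\to W$.

Homogenize the polynomial $h$ of Lemma \ref{trace} to a form $\tilde h$
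of degree $d$ on $E_0$. Then $\sum_g\tilde h(gx)=\varepsilon_0(x)^d$.
Choose a linear form $\eta$ on $E_0^{\otimes d}$ that is mapped to
$\tilde h$ by the projection $(E_0^*)^{\otimes d}\to\SP^d(E_0^*)$. The
kernel of this projection is spanned by the forms $\xi-\xi\tau$ with
$\tau\in\Sym_d$, and these vanish on symmetric tensors. Hence
$$\sum_{g\in G}\eta(gx)=\varepsilon_0^{\otimes d}(x)
\qquad\mbox{for every symmetric tensor }x\in E_0^{\otimes d}.$$

The elements of $E_n\subseteq E_0^{\otimes d}$ are fixed by the iterated
wreath product $Q$ of $n$ cyclic groups of order $p$, which is a Sylow
$p$-subgroup of $\Sym_d$. So for $x\in E_n$ we can form the symmetric
tensor
$$\bar x=[\Sym_d:Q]^{-1}\sum_{\tau Q\in\Sym_d/Q}\tau(x).$$
The map $x\mapsto\bar x$ is linear, commutes with $G$ and preserves
$\varepsilon_0^{\otimes d}$. Thus $\sum_g\eta(g^{-1}\bar x)=1$ for
$x\in U_n$. Define $F\colon U_n\to W$ by
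$$F(x)=\sum_{g\in G}\eta(g^{-1}\bar x)\,(g\star0).$$
This map is affine. Since the coefficients add up to $1$, for $g'\in G$
we have
$$F(g'x)=\sum_{g\in G}\eta(g^{-1}\bar x)\,\big(g'\star(g\star0)\big)
=g'\star F(x).$$
So $F$ is a $G$-map.
\end{proof}

\begin{proposition}\label{realize}
Let $G$ be a finite solvable group, and let $A$ be an affine $G$-space
such that $A_p$ is $p$-free for every prime $p$. Then $A$ is realized in
a tower whose order has the same prime divisors as $|A|$.
\end{proposition}

\begin{proof}
As in \cite[Corollary 3.6]{CJR}, we first embed $G$ in the multiplicative
group of an iterated wreath product. More precisely, we claim that there
are a tower $W$ and an injective homomorphism
$\varphi\colon G\to(W,\circ)$ such that $|W|$ has the same prime divisors
as $|G|$ and $pW_p=0$ for all $p$. For $G=1$ take $W=\{0\}$. Otherwise
let $M$ be a minimal normal subgroup of $G$, so that $M$ is elementary
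abelian, and let $W'$ be a tower for $G/M$. By the Kaloujnine--Krasner
theorem, $G$ embeds in the regular wreath product $M\wr(G/M)$, and hence
in $M\wr(W',\circ)$. This is the multiplicative group of the semidirect
product $W=M^{W'}\rtimes W'$, where $M^{W'}$ is a ring with zero
multiplication. This proves the claim.

The hypothesis implies that every prime divisor of $|G|$ divides $|A|$.
Let $p$ be a prime divisor of $|A|$, let $p^{k_p}$ be the exponent of
$A_p$, and let $p^{e_p}$ be the order of a Sylow $p$-subgroup of $G$. We
apply Lemma \ref{exponent} and then Lemma \ref{veronese}, and merge the
initial affine map with the next one. This gives a chain of $k_p+2e_p$
$G$-maps of degree at most $p$, between affine $G$-spaces of $p$-power
order, from $A_p$ to $(W_\varphi)_p$. Add identity maps so that all these
chains have length $n=\max_p(k_p+2e_p)$, and take their direct product.
We obtain admissible $G$-maps
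$$A=A^{(n)}\longrightarrow A^{(n-1)}\longrightarrow\dots\longrightarrow
A^{(0)}=W_\varphi.$$

The space $A^{(0)}$ is realized in $W$. Suppose that $A^{(i-1)}$ is
realized in a tower $S$ by $\psi$ and $\iota$. The composition of
$A^{(i)}\to A^{(i-1)}$ with $\iota$ is an admissible $G$-map
$A^{(i)}\to S_\psi$. By Proposition \ref{lift}(i), $A^{(i)}$ is realized
in a tower $R\rtimes_qS$. Only primes dividing $|A|$ occur in the
process, and the result follows by induction.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $B$ be a finite left brace whose order is a product of $\ell$ primes,
not necessarily distinct.
\begin{enumerate}[(i)]
\item $B$ is isomorphic to a subbrace of a tower of length at most
$4\ell$, whose order has the same prime divisors as $|B|$.
\item If $|B|=2^\ell$, then $B$ is also isomorphic to a subbrace of
$$T_n\rtimes_\circ(T_{n-1}\rtimes_\circ(\cdots\rtimes_\circ T_1)\cdots),$$
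where the $T_i$ are trivial braces of $2$-power order and all the
asymmetric products are defined by symmetric bilinear forms.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $B\neq\{0\}$. Let $G=(B,\circ)$ act on $A=(B,+)$ by
$g\star a=g\circ a$, so that $\pi$ is the identity map. The group $G$ is
solvable. Suppose that $g\in G$ fixes a point $a$ of the affine $G$-space
$A_p$. This means that $g\circ a-a$ lies in the Hall $p'$-subgroup $H$ of
$(B,+)$. Then
$$a^{-1}\circ g\circ a=\lambda_a^{-1}(g\circ a-a)\in H.$$
As $H$ is a $p'$-subgroup of $G$, the order of $g$ is not $p$. So $A_p$
is $p$-free.

By Proposition \ref{realize}, $A$ is realized in a tower by some
$\varphi$ and $\iota$. Since $\varphi=\iota\pi=\iota$, the map $\iota$ is
an injective homomorphism of left braces. In the proof of Proposition
\ref{realize}, the tower $W$ has length at most $\ell$, and
$k_p\leq e_p\leq\ell$, so at most $3\ell$ steps are added. This proves
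(i).

If $|B|=2^\ell$, then $W$ is an iterated semidirect product of trivial
braces of $2$-power order, and all the maps $A^{(i)}\to A^{(i-1)}$ have
degree at most $2$. Using part (ii) of Proposition \ref{lift} in place of
part (i), we get (ii).
\end{proof}

\begin{theorem}\label{mainsol}
Up to isomorphism, the finite solutions of the YBE are exactly the
subsolutions of the solutions $(S,r_S)$, where $S$ is a tower. If
$\mathcal{G}(X,r)\neq1$, the tower for $(X,r)$ can be chosen so that
$|S|$ and $|\mathcal{G}(X,r)|$ have the same prime divisors. If
$\mathcal{G}(X,r)$ is a $2$-group, then $(X,r)$ also embeds in the
solution associated to a left brace as in Theorem \ref{main}(ii).
\end{theorem}

\begin{proof}
Let $n=\max\{2,|\mathcal{G}(X,r)|\}$. Apply Theorem \ref{main} to the
left brace $G(X,r)/nG(X,r)$, and use (F3).
\end{proof}

The rings themselves come from trivial braces, which gives the following
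statement.

\begin{corollary}\label{class}
Let $\mathcal{C}$ be a class of left braces that contains the finite
trivial braces and is closed under isomorphisms, subbraces and asymmetric
products. Then $\mathcal{C}$ contains all finite left braces.
\end{corollary}

\begin{proof}
Let $R$ be a nonzero finite commutative nilpotent ring, and let $R^+$ be
the trivial brace on its additive group. The map $u\mapsto(u,\bar u)$
embeds the left brace $R$ in $R^+\rtimes(R/\Ann(R))$, where $\bar u$ acts
as multiplication by $1+u$. By induction on $|R|$, we get
$R\in\mathcal{C}$. Hence $\mathcal{C}$ contains all towers, and Theorem
\ref{main} applies.
\end{proof}

\section{Examples of simple solutions that do not come from bilinear
forms}\label{examples}

It is natural to ask whether Theorem \ref{main}(ii) holds for all primes,
and whether a fixed number of proper steps is enough. Both questions have
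a negative answer, even if one only wants to embed solutions.

\begin{definition}
The bilinear left braces form the smallest class that contains all
trivial braces, finite or not, and is closed under isomorphisms,
subbraces and asymmetric products defined by bilinear forms. A solution
is bilinear if it embeds in $(B,r_B)$ for some bilinear left brace $B$.
\end{definition}

The solutions in \cite[Section 4 and Theorem 5.3]{CO24} are bilinear. By
Theorem \ref{mainsol}, so is every finite solution whose permutation
group is a $2$-group.

Fix a prime $p$ and a group $\Gamma$. Let $B$ be a left brace and
$m\geq0$. A homomorphism $\varphi\colon\Gamma\to(B,\circ)$ will be called
{\em $m$-divisible} if there exist a $\Gamma$-module $L$ that is free
abelian of finite rank, a cocycle $\pi\colon\Gamma\to L$ with values in
$p^mL$, and an additive map $\iota\colon L\to B$ such that
$$\varphi=\iota\pi,\qquad\iota(ga)=\lambda_{\varphi(g)}(\iota(a))
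\qquad(g\in\Gamma,\ a\in L).$$
Then $\iota\colon L\to B_\varphi$ is a $\Gamma$-map for the affine action
defined by $\pi$, and $\varphi$ is $m'$-divisible for all $m'\leq m$.

\begin{lemma}\label{divisible}
Let $\varphi$ be an $m$-divisible homomorphism from $\Gamma$ to an
asymmetric product $T\rtimes_\circ S$, where $m\geq1$, and let
$\psi\colon\Gamma\to(S,\circ)$ be its second component.
\begin{enumerate}[(i)]
\item If $b=0$, or if $b$ is bilinear and $p$ is odd, then $\psi$ is
$m$-divisible.
\item If the product is of the form $R\rtimes_qS$, then $\psi$ is
$(m-1)$-divisible.
\item If $\psi$ is trivial, then the first component of $\varphi$ is an
$m$-divisible homomorphism to $T$.
\end{enumerate}
Furthermore:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item If $p^{m-1}$ annihilates $\Gamma/[\Gamma,\Gamma]$, then every
$m$-divisible homomorphism from $\Gamma$ to a commutative nilpotent ring
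$R$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L,\pi,\iota$ be as in the definition.

(i) Write $\iota(a)=(\tau(a),f(a))$. Then $\tau$ is additive,
$f\colon L\to S_\psi$ is a $\Gamma$-map, and
$f(a+a')=f(a)+f(a')+b(\tau(a),\tau(a'))$. If $b=0$, then $f$ is additive
and we are done. If $b$ is bilinear, then $f$ has degree at most $2$. Let
$I$ be the augmentation ideal of $\Z[L]$, and let $L'=I/I^3$, which is
free abelian of finite rank. Put $\theta(a)=[a]-1+I^3$, so that
$f=\iota'\theta$ for an additive map $\iota'\colon L'\to S$. The action
$g[a]=[g\star a]=[\pi(g)][ga]$ on $\Z[L]$ preserves the powers of $I$. So
$L'$ is a $\Gamma$-module, and
$$g\theta(a)=\theta(g\star a)-\theta(\pi(g)).$$
It follows that $\pi'=\theta\pi$ is a cocycle, that $\iota'\pi'=\psi$,
and that $\iota'(g\theta(a))=\lambda_{\psi(g)}(\iota'\theta(a))$.
Finally, for odd $p$,
$$\theta(p^ma)=p^m\theta(a)+\binom{p^m}{2}\theta(a)^2\in p^mL'.$$
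Hence $\pi'$ takes values in $p^mL'$.

(ii) Write $\iota(a)=\langle\tau(a),\omega(a)\rangle$. By Lemma
\ref{step}, $\tau$ and $\omega$ are additive,
$\psi=\omega\pi+q\tau\pi$, and
$$\tau(ga)=(1+\tau\pi(g))\,\alpha_{\psi(g)}(\tau(a)),\qquad
\omega(ga)=\lambda_{\psi(g)}(\omega(a)).$$
Choose $d\geq1$ with $R^{d+1}=0$, and extend $\tau$ to a ring
homomorphism $N_d(L)\to R$. For the action $\beta$ of Lemma \ref{action},
the first equality gives $\tau\beta_g=\alpha_{\psi(g)}\tau$. The
$\Gamma$-module $L''=(N_d(L),\circ)$ is free abelian of finite rank,
because it has a filtration with factors $\SP^i(L)$. By Lemma
\ref{action}, $\pi$ is a cocycle with values in $L''$.

We claim that these values are $p^{m-1}$-th powers in $L''$. For $i\geq1$
the number $\binom{1/p}{i}$ lies in $\Z[1/p]$, and its $p$-adic valuation
is $-i-v_p(i!)\geq1-2i$. So, for $j\geq2$, the number
$\binom{1/p}{i}p^{ji}$ is an integer divisible by $p^{j-1}$. By the
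binomial series, every element of $1+p^jN_d(L)$ is then the $p$-th power
of an element of $1+p^{j-1}N_d(L)$. Using this for $j=m,m-1,\dots,2$
proves the claim.

Now the module $L\oplus L''$, the cocycle $(\pi,\pi)$ and the map
$(a,u)\mapsto\omega(a)+q\tau(u)$ show that $\psi$ is $(m-1)$-divisible.

(iii) By (\ref{lambdaasym}), it is enough to replace $\iota$ by its first
component.

(iv) Use the proof of (ii) with $S=\{0\}$. Since $L''$ is torsion-free,
the $p^{m-1}$-th roots of the elements $\pi(g)$ form a cocycle
$\pi_0\colon\Gamma\to L''$. As $\tau\beta_g=\tau$, the map $\tau\pi_0$ is
a homomorphism from $\Gamma$ to the abelian group $(R,\circ)$. The given
homomorphism $\tau\pi$ is its $p^{m-1}$-th power, and so it is trivial.
\end{proof}

We now use Proposition \ref{realize} to produce nontrivial $m$-divisible
homomorphisms with $m$ large. In the language of \cite{LRV}, we place a
fixed irretractable solution inside the $p^m$-cabling of another
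solution.

\begin{proposition}\label{hard}
Let $p$ be a prime and $k\geq0$. There is a left brace $S$ of $p$-power
order, with $|S|\geq4$, such that $(S,r_S)$ does not embed in the
solution associated to any tower with at most $k$ proper steps. If $p$ is
odd, then moreover $(S,r_S)$ is not bilinear.
\end{proposition}

\begin{proof}
Let $Y=(\Z/(p))^2$, with
$$\sigma_{(a_1,a_2)}(c_1,c_2)=(c_1+a_2,\ c_2-\delta_{c_1+a_2,a_1}),$$
where $\delta$ is now the Kronecker symbol. By \cite[Theorem 3.1 and
Proposition 3.3]{CO24}, this is an irretractable solution. Its
permutation group lies in $\Z/(p)\wr\Z/(p)$, so it has order $p^c$ for
some $c$. Let $E$ be its structure group and let $L=(E,+)$, the free
abelian group on $Y$.

The group $(E,\circ)$ is finitely generated and abelian-by-finite, and by
(F2) it is not poly-$\Z$. If all its nontrivial subgroups mapped onto
$\Z$, it would be poly-$\Z$ by induction on the Hirsch length. Hence it
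has a subgroup $\Gamma\neq1$ with finite abelianization. The group
$\Lambda=\Gamma\cap\soc(E)$ is free abelian, so $\Lambda\neq\Gamma$ and
the transfer $\Gamma/[\Gamma,\Gamma]\to\Lambda$ is trivial. It follows
that $[\Gamma:\Lambda]$, and therefore $p^c$, annihilates
$\Gamma/[\Gamma,\Gamma]$.

Put $m=c+k+1$, and let $(E,\circ)$ act on $L$ by
$$g\star a=p^mg+\lambda_g(a).$$
By (F3), this induces an affine action of the $p$-group
$G=(E/p^{c+1}E,\circ)$ on $A=L/p^{m+c+1}L$. We check that $A$ is
$p$-free. Let $g\in E$ represent an element of order $p$ of $G$. Then
$g^p=pu=u^p$ for some $u\in p^cE\subseteq\soc(E)$. Conjugation by $g$
acts on the socle as $\lambda_g$ and fixes $pu$, so it fixes $u$. Thus
$(g\circ u^{-1})^p$ is the identity element, and $g=u$ by (F1). Hence $g$
acts on $A$ as the translation by $p^mu$, which is nonzero because
$u\notin p^{c+1}E$.

By Proposition \ref{realize}, $A$ is realized in a left brace $S$ of
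$p$-power order. We identify $Y$ with its image in $A$ and then in $S$,
so $|S|\geq4$. In this way $L$ becomes an additive subgroup of
$G(S,r_S)$. The lambda map of an element of $G(S,r_S)$ acts on the basis
$S$ as does the lambda map of its image under the natural homomorphism
$G(S,r_S)\to S$. By the definition of a realization, it follows that, for
$g\in E$, the element $p^mg\in L\subseteq G(S,r_S)$ acts on $Y$, and so
on $L$, as $\lambda_g$. Consequently $g\mapsto p^mg$ is a homomorphism
from $(E,\circ)$ to the multiplicative group of $G(S,r_S)$.

Suppose that $(S,r_S)$ embeds in $(B,r_B)$. Extend the embedding to a
homomorphism of left braces $\nu\colon G(S,r_S)\to B$. Then
$\varphi(g)=\nu(p^mg)$ defines an $m$-divisible homomorphism
$\Gamma\to(B,\circ)$, with $\iota=\nu|_L$. It is not trivial, because
$\nu$ is injective on $Y$ and $\Gamma\not\subseteq\soc(E)$.

Assume that $B=S_n$ is a tower with at most $k$ proper steps. By Lemma
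\ref{divisible}(i) and (ii), the projections $\varphi_i$ of $\varphi$ to
the groups $(S_i,\circ)$ are all $(c+1)$-divisible. The map $\varphi_0$
is trivial. If $\varphi_{i-1}$ is trivial, then so is $\varphi_i$, by
parts (iii) and (iv). Hence $\varphi$ is trivial, a contradiction.

Finally, let $p$ be odd, and consider the left braces that receive no
nontrivial $m$-divisible homomorphism from $\Gamma$. This class is closed
under isomorphisms and subbraces. It contains the trivial braces by (iv),
and it is closed under asymmetric products defined by bilinear forms by
(i) and (iii). So it contains all bilinear left braces, and $B$ is not
bilinear.
\end{proof}

To make the examples simple, we adapt the construction of
\cite[Theorem 3.1 and Section 4]{CO24}, with the cyclic group generated
by $t$ replaced by $S$.

\begin{theorem}\label{sharp}
Let $p$ be a prime and $k\geq0$. There is a finite simple solution
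$(X,r)$ of the YBE, with $|X|$ and $|\mathcal{G}(X,r)|$ powers of $p$,
such that:
\begin{enumerate}[(i)]
\item every tower whose associated solution contains $(X,r)$ has more
than $k$ proper steps;
\item if $p$ is odd, then neither the solution $(X,r)$ nor the left brace
$\mathcal{G}(X,r)$ is bilinear.
\end{enumerate}
In particular, all finite solutions whose permutation group is a
$p$-group are bilinear if and only if $p=2$.
\end{theorem}

\begin{proof}
Let $S$ be as in Proposition \ref{hard} and let $n=|S|$. Let $A$ be the
free $\Z/(n^2)$-module with basis $e_s$, $s\in S$, on which $(S,\circ)$
acts by $se_{s'}=e_{s\circ s'}$. Let $U=A\rtimes S$, where $A$ is a
trivial brace. The group $(U,\circ)$ acts faithfully and transitively on
$A$ by $(a,s)\star c=a+sc$.

Let $w_1,\dots,w_n$ be the elements $(e_0,0)$ and $(0,s)$, $s\neq0$, of
$U$. No proper $\lambda$-invariant subgroup of $(U,+)$ contains all of
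them. Since $2n<n^2$, we can define $j\colon A\to U$ by
$$j(\pm ie_s)=\lambda_{(0,s)}(w_i)\qquad(1\leq i\leq n,\ s\in S),$$
and $j(a)=0$ for all other $a$. Given $a\neq0$ and $i$, there is $s$ such
that $ie_s+a$ has at least two nonzero coordinates. Indeed, take $s$
outside the support of $a$ if this support has at most two elements, and
any $s$ otherwise. Then
\begin{equation}\label{differences}
j(ie_s)-j(ie_s+a)=\lambda_{(0,s)}(w_i).
\end{equation}

The group $(U,\circ)$ permutes the basis of the trivial brace $\Z[A]$,
and $b([a],[c])=j(a-c)$ is an equivariant symmetric bilinear form. By
(\ref{lambdaasym}), the elements $([a],u)$ form a $\lambda$-invariant
subset of $\Z[A]\rtimes_\circ U$. So we get a solution $(X,r)$ on
$X=A\times U$, with
$$\sigma_{(a,u)}(c,v)=\big(u\star c,\ \lambda_u(v)-j(u\star c-a)\big).$$
As $j(0)=0$, the map $s\mapsto(0,(0,s))$ embeds $(S,r_S)$ in $(X,r)$.

Write $\sigma_{(a,u)}=\theta_a\rho_u$, where
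$$\theta_a(c,v)=(c,v-j(c-a)),\qquad
\rho_u(c,v)=(u\star c,\lambda_u(v)).$$
The maps $\theta_a=\sigma_{(a,0)}$ generate an abelian $p$-group
$\Theta$, and $\rho_u\theta_a\rho_u^{-1}=\theta_{u\star a}$. Hence
$\mathcal{G}(X,r)=\Theta\{\rho_u\mid u\in U\}$ is a $p$-group, and
$\Theta$ is normal in it. By (\ref{differences}) the $\theta_a$ are
distinct. Since $u$ is determined by the action of $\sigma_{(a,u)}$ on
the first coordinate, $(X,r)$ is irretractable, and so it embeds in the
solution associated to $\mathcal{G}(X,r)$. Now (i) and (ii) follow from
Proposition \ref{hard}.

It remains to prove simplicity. Let $f$ be a non-injective epimorphism
defined on $(X,r)$, and let $K$ be the kernel of the induced homomorphism
of permutation groups. Then $f$ is constant on the orbits of $K$, and
$\sigma_x^{-1}\sigma_y\in K$ whenever $f(x)=f(y)$. Thus $K\neq1$. An
element $\theta\rho_u$, with $\theta\in\Theta$, centralizes $\Theta$ only
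if $u=0$. Since normal subgroups that meet trivially centralize each
other, we get $K\cap\Theta\neq1$.

For $c\in A$ let $J_c$ be the subgroup of $(U,+)$ formed by the
translations that $K\cap\Theta$ induces on $\{c\}\times U$. Conjugation
by $\rho_u$ gives $J_{u\star c}=\lambda_u(J_c)$. As $\lambda_{(a,0)}=\id$
in $U$ for all $a\in A$, the subgroup $J=J_c$ is independent of $c$,
$\lambda$-invariant and nonzero. For $u\in J$ we have $f(0,0)=f(0,u)$,
and so $\rho_u=\sigma_{(0,0)}^{-1}\sigma_{(0,u)}\in K$. Choose
$0\neq u\in J$ and $a\in A$ with $u\star a\neq a$. Then
$$\theta_a\theta_{u\star a}^{-1}
=\theta_a\rho_u\theta_a^{-1}\rho_u^{-1}\in K,$$
and therefore $j(c-u\star a)-j(c-a)\in J$ for all $c\in A$. By
(\ref{differences}), $J=U$. Thus $K$ is transitive on each set
$\{c\}\times U$ and contains all the $\rho_u$. So $K$ is transitive on
$X$, and $f$ is constant. Hence $(X,r)$ is simple.

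The last assertion follows from (ii) and Theorem \ref{mainsol}.
\end{proof}

\begin{question}
Is there an intrinsic characterization of the finite bilinear solutions,
for instance in terms of their structure groups regarded as left braces?
\end{question}

\end{document}
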